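\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dpar}{\delta_{\mathrm{par}}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\begin{document}

\title{\sc A short proof of Margulis' volume asymptotics for $1/4$-pinched manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
Let $\Gamma$ be a nonuniform lattice of a negatively curved Hadamard manifold $X$, with asymptotically $1/4$-pinched quotient. A theorem of Dal'Bo, Peign\'e, Picaud and Sambusetti states that $\Gamma$ is divergent with finite Bowen-Margulis measure, that its critical exponent $\delta$ is the volume entropy of $X$, and that $\vol\, B(x,R)\sim m(x)e^{\delta R}$. We give a short proof which needs neither entropy rigidity nor their counting formulas. The statement requires one correction: the curvature in the cusps must be compared with an upper bound valid on all of $X$, or else $\Gamma$ must be assumed non-exotic. We show by an example that, without this, the first and third conclusions are false.

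\section{Introduction}

Let $X$ be a Hadamard manifold of dimension $n\geq 2$ with curvature $-b^2\leq K_X\leq -a^2<0$. Let $\Gamma$ be a lattice of $X$, that is, a discrete torsion-free group of isometries such that $\bar X=\Gamma\backslash X$ has finite volume. Consider the orbital function and the volume growth function
$$v_\Gamma(x,y,R)=\#\{\gamma\in\Gamma \mid d(x,\gamma y)\leq R\},\qquad v_X(x,R)=\vol\, B(x,R).$$
For compact $\bar X$, Margulis \cite{margulis} proved that both are asymptotic to multiples of $e^{\delta R}$, where $\delta=\delta(\Gamma)$ is the critical exponent. The coefficient in $v_X(x,R)\sim m(x)e^{\delta R}$ is called the {\em Margulis function}.

From now on $\Gamma$ is nonuniform. It is {\em divergent} if $\sum_\gamma e^{-\delta d(x,\gamma x)}=\infty$, and {\em exotic} if it has a parabolic subgroup $P$ with $\delta(P)=\delta$. Let $(\mu_x)$ be its Patterson-Sullivan measures, and $\mu_{BM}$ the associated Bowen-Margulis measure on the unit tangent bundle $U\bar X$. We use three standard results about the orbits of $\Gamma$.

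\medskip
\noindent{\bf (F1)} (Roblin \cite{roblin02}) {\em The quantity $R^{-1}\ln v_\Gamma(x,x,R)$ converges to $\delta$.}

\smallskip
\noindent{\bf (F2)} (Dal'Bo-Otal-Peign\'e \cite{DOP}, Theorems A and B) {\em If $\Gamma$ is not exotic, then it is divergent and $\mu_{BM}$ is finite.}

\smallskip
\noindent{\bf (F3)} (Roblin \cite{roblin03}, Theorem 4.1.1) {\em If $\mu_{BM}$ is finite, then for all $x,y\in X$}
$$\lim_{R\to\infty}e^{-\delta R}\,v_\Gamma(x,y,R)=\frac{\|\mu_x\|\,\|\mu_y\|}{\delta\,\|\mu_{BM}\|}.$$
In (F3) the length spectrum must be non-arithmetic, which holds because $\Gamma$ contains parabolic elements \cite{dalbo}.

\medskip
These results say nothing about the volume that large balls have in the cusps, and indeed $v_X$ can grow at a faster exponential rate than $v_\Gamma$ \cite{DPPS09}. Dal'Bo, Peign\'e, Picaud and Sambusetti \cite{DPPS19} address this through a curvature condition. The manifold $\bar X$ is {\em asymptotically $1/4$-pinched} if, for every $\epsilon>0$, there are $k_\pm>0$ and a compact subset of $\bar X$ outside which
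$$-k_+^2\leq K_X\leq -k_-^2,\qquad\mbox{with } k_+^2\leq 4k_-^2+\epsilon .$$
Their main theorem (Theorem 1.1 of the arXiv version, to which we refer throughout) asserts that this condition implies the following, where $\omega^\pm(X)$ are the upper and lower limits of $R^{-1}\ln v_X(x,R)$:

\medskip
\noindent (i) $\Gamma$ is divergent and $\mu_{BM}$ is finite;

\noindent (ii) $\omega^+(X)=\omega^-(X)=\delta$;

\noindent (iii) $v_X(x,R)\sim m(x)e^{\delta R}$ for every $x$, where $m$ is the lift of a function in $L^1(\bar X)$.

\medskip
We give a short proof of this theorem in the following form.

\begin{theorem}\label{main}
Assume that $\bar X$ is asymptotically $1/4$-pinched. Then {\rm (ii)} holds. Moreover, {\rm (i)} and {\rm (iii)} hold under either of the following conditions:

\smallskip
\noindent{\rm (A)} one can take $k_-=a$; that is, for every $\epsilon>0$, we have $K_X\geq -4a^2-\epsilon$ outside a compact subset of $\bar X$;

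\smallskip
\noindent{\rm (B)} $\Gamma$ is not exotic.
\end{theorem}

Condition (A) covers all $1/4$-pinched manifolds, that is, the case $b\leq 2a$. Neither (A) nor (B) appears in the statement of \cite{DPPS19}. We do not prove (i) and (iii) without them because, read literally, that statement is false.

\begin{theorem}\label{counter}
There is an asymptotically $1/4$-pinched surface $\bar X$ of finite area, with $-16\leq K_X\leq -\frac12$, such that $\Gamma$ is convergent, $\mu_{BM}$ is infinite and $v_X(x,R)=o(e^{\delta R})$.
\end{theorem}

The discrepancy comes from a single step. In \cite{DPPS19}, condition (B) is deduced from the rigidity theorem of Peign\'e and Sambusetti \cite{PS}, which says that $\delta>(n-1)a$ unless $K_X\equiv-a^2$. That theorem needs the upper curvature bound on all of $X$, but at the end of \cite[\S4]{DPPS19} it is applied with a bound valid only in the cusps. Thus (A) is the hypothesis under which this step is legitimate, and (B) is what the step was meant to establish.

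\medskip
The earlier proof has two substantial parts, and we replace both.

The first part consists of two-sided estimates for parabolic orbits and coset spaces, which lead to a convolution formula for $v_\Gamma(x,y,R)$. We use only an upper bound: the portion of $B(x,R)$ lying at depth greater than $h$ in the cusps is exponentially small in $h$, uniformly in $R$ (Proposition \ref{tail}).

The second part is the rigidity theorem, proved in \cite{PS} by the barycenter method and fine estimates of the Patterson-Sullivan measures. We observe that, once (ii) is known, it suffices to bound the {\em volume} entropy from below. This can be done by averaging the Jacobi equation against the Liouville measure (Proposition \ref{lower}).

Several ingredients come from earlier work, although we prove each of them here. Assertion (ii) is Corollary 1.3 of \cite{DPPS09}. That paper also contains the inclusion of Lemma \ref{lens}, its use to bound $\delta(P)$, and the idea of summing over horoballs (Proposition 2.3, Corollary 2.4 and Proposition 4.2 there). Proposition \ref{lower} is a version, for volume growth in finite volume, of the entropy inequality of Osserman-Sarnak \cite{OS} and Ballmann-Wojtkowski \cite{BW}. The surface of Theorem \ref{counter} is an instance of the convergent lattices of \cite[\S3]{DPPS17}, whose construction goes back to \cite{DOP}; our contribution is to notice that it can be chosen asymptotically $1/4$-pinched.

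The proof of Theorem \ref{main} occupies \S\S2--4. The example, in \S5, is independent of it.

\medskip
{\footnotesize\noindent{\sc Notations}. Balls are closed. For a discrete group $G$ we define $v_G(x,y,R)$ as for $\Gamma$, and put $v_G(x,R)=v_G(x,x,R)$ and $\delta(G)=\limsup R^{-1}\ln v_G(x,R)$. We write $f\prec g$ if $f\leq Cg$ with $C$ independent of the radii and depths involved, and $f\asymp g$ if $f\prec g\prec f$. The numbers $\delta(G)$ and $\omega^\pm(X)$ do not depend on $x$.\par}

\section{Growth of parabolic subgroups and of balls in a horoball}

We recall the thick-thin decomposition \cite{bow}. There is a $\Gamma$-invariant family ${\cal H}$ of pairwise disjoint closed horoballs, consisting of finitely many orbits $\Gamma H_1,\dots,\Gamma H_q$, with the following properties. The stabilizer $P_i$ of $H_i$ acts cocompactly on $\partial H_i$, and the $P_i$ are the maximal parabolic subgroups up to conjugacy. The {\em depth} of a point $y\in H\in{\cal H}$ is $d(y,\partial H)$. For each $h\geq0$, the group $\Gamma$ acts cocompactly on the set $X_h$ obtained from $X$ by removing all points of depth greater than $h$.

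We may {\em shrink} ${\cal H}$ by keeping only the points beyond a given depth. This preserves the above properties, and moves the projections of the horoballs out of any prescribed compact subset of $\bar X$. We denote by ${\cal S}_i$ a bounded Borel fundamental domain for $P_i$ in $\partial H_i$, and by $o_i$ a point of ${\cal S}_i$. We set
$$\dpar=\max_i\delta(P_i)\leq\delta ,$$
so that (B) reads $\dpar<\delta$.

\begin{lemma}\label{lens}
There is a constant $c=c(a)$ with the following property. Let $H$ be a horoball centered at $\xi$, let $x$ be a point outside its interior, and let $\ell=d(x,H)$ and $r\geq0$. If $x'$ and $z$ are the points of the ray $[x,\xi[$ at distances $\ell$ and $\ell+r/2$ from $x$, then
$$B(x,\ell+r)\cap H\;\subset\; B(z,r/2+c)\;\subset\; B(x',r+c).$$
\end{lemma}

\noindent{\bf Proof.} Since $K_X\leq-a^2$, Gromov's four-point inequality holds with a constant $c=c(a)$ (see \cite[III.H.1]{BH}):
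$$d(y,z)+d(x,w)\leq\max\{d(x,y)+d(z,w),\;d(x,z)+d(y,w)\}+c .$$
Subtract $d(x,w)$ and let $w$ tend to $\xi$ along the ray. In terms of the Busemann function $\beta(y)=\lim_{w\to\xi}\,(d(x,w)-d(y,w))$, this gives
$$d(y,z)\leq\max\{d(x,y)-\beta(z),\;d(x,z)-\beta(y)\}+c .$$
We have $H=\{\beta\geq\ell\}$ and $\beta(z)=d(x,z)=\ell+r/2$. So for $y\in B(x,\ell+r)\cap H$, both terms in the maximum are at most $r/2$. The second inclusion holds because $d(x',z)=r/2$. $\Box$

\begin{lemma}\label{par}
If $K_X\geq-k^2$ outside a compact subset of $\bar X$, with $k>0$, then $\dpar\leq(n-1)k/2$.
\end{lemma}

\noindent{\bf Proof.} Shrink ${\cal H}$ until $K_X\geq-k^2$ on the $(c+1)$-neighbourhood of $H_i$. Choose $0<\rho\leq1$ such that the balls $B(po_i,\rho)$, $p\in P_i$, are disjoint. By Lemma \ref{lens}, those with $d(o_i,po_i)\leq r$ lie in a ball $B(z,r/2+c+1)$ whose center has depth $r/2$. This ball is contained in the $(c+1)$-neighbourhood of $H_i$. Bishop's volume comparison therefore gives $v_{P_i}(o_i,r)\prec e^{(n-1)kr/2}$. $\Box$

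\medskip
The pinching hypothesis enters through the next estimate.

\begin{proposition}\label{horo}
Assume that $\bar X$ is asymptotically $1/4$-pinched, and let $\sigma>\dpar$. If ${\cal H}$ is sufficiently shrunk, then, uniformly in $H\in{\cal H}$, $x\notin H$ and $r\geq0$,
$$\vol\,[\,B(x,d(x,H)+r)\cap H\,]\prec e^{\sigma r}.$$
\end{proposition}

\noindent{\bf Proof.} Write $\sigma=\dpar+3\eta$. Lemma \ref{par} and the pinching give
$$\dpar\leq(n-1)k_+/2\leq(n-1)(k_-+\sqrt\epsilon/2).$$
Taking $\epsilon$ small and shrinking ${\cal H}$, we may thus assume that $K_X\leq-k_-^2$ on the horoballs, with $(n-1)k_-\geq\dpar-\eta$.

By Lemma \ref{lens}, the set to be measured lies in $B(x',r+c)\cap H$, with $x'\in\partial H$. Some element of $\Gamma$ sends $H$ to one of the $H_i$ and $x'$ into the bounded set ${\cal S}_i$. It is therefore enough to prove that $\vol[B(o_i,r)\cap H_i]\prec e^{\sigma r}$. We drop the index $i$.

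Let ${\cal S}(t)$ be obtained by moving ${\cal S}$ for time $t$ along the rays towards the center of $H$. The union of the ${\cal S}(t)$, $t\geq0$, is a fundamental domain for $P$ in $H$. The rays stay in $H$, so the comparison theorem for stable Jacobi fields \cite{HIH} gives
$$\mathrm{area}\;{\cal S}(t)\prec e^{-(n-1)k_-t}\leq e^{-(\dpar-\eta)t}.$$
Let $y\in{\cal S}(t)$. If $t>r$, then $v_P(o,y,r)=0$, because all points of $Py$ have depth $t$. In any case $d(o,y)\leq t+\mathrm{diam}\,{\cal S}$, so by the triangle inequality
$$v_P(o,y,r)\leq v_P(o,\,r+t+\mathrm{diam}\,{\cal S})\prec e^{(\dpar+\eta)(r+t)}.$$
Consequently
$$\vol[B(o,r)\cap H]=\int_0^r\!\!\int_{{\cal S}(t)}v_P(o,y,r)\,dy\,dt\prec e^{(\dpar+\eta)r}\int_0^re^{2\eta t}dt\prec e^{\sigma r}.\quad\Box$$

\section{Volume estimates for lattices}

In this section $\bar X$ is asymptotically $1/4$-pinched and $x\in X$ is fixed. We cut the ball $B(x,R)$ at depth $h$.

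Let ${\cal D}$ be the Dirichlet domain of $\Gamma$ centered at $x$. The set ${\cal D}_h={\cal D}\cap X_h$ is contained in some ball $B(x,D_h)$, and
\begin{equation}\label{thick}
\vol[B(x,R)\cap X_h]=\int_{{\cal D}_h}v_\Gamma(x,y,R)\,dy,\qquad v_\Gamma(x,y,R)\leq v_\Gamma(x,R+D_h)\ \mbox{ on }{\cal D}_h .
\end{equation}
The rest of the ball is controlled as follows.

\begin{proposition}[Tail Estimate]\label{tail}
Let $s>\sigma>\dpar$, and suppose that $v_\Gamma(x,R)\prec e^{sR}$. If ${\cal H}$ is sufficiently shrunk, there is a constant $C$ such that, for all $R\geq0$ and all integers $h\geq0$,
$$\vol[B(x,R)\setminus X_h]\leq C\,e^{sR}\,e^{-(s-\sigma)h}.$$
\end{proposition}

\noindent{\bf Proof.} Shrink ${\cal H}$ so that Proposition \ref{horo} applies and $x$ belongs to no horoball. Each $H\in{\cal H}$ can be written as $\gamma H_i$, with $\gamma$ chosen so that the point of $H$ nearest to $x$ lies in $\gamma{\cal S}_i$. Then $d(x,\gamma x)\leq d(x,H)+D$, where $D$ does not depend on $H$. Hence
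$$\#\{H\in{\cal H}\mid d(x,H)\leq t\}\leq q\,v_\Gamma(x,t+D)\prec e^{st}.$$
If $B(x,R)$ contains a point of $H$ of depth greater than $h$, then the integer $j=\lfloor R-d(x,H)\rfloor$ is at least $h$. The number of horoballs with a given $j$ is $\prec e^{s(R-j)}$. By Proposition \ref{horo}, each of them meets $B(x,R)$ in a set of volume $\prec e^{\sigma j}$. Summing over $j\geq h$ proves the claim. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}, assertion (ii).} Let $s>\sigma>\delta$. Then $v_\Gamma(x,R)\prec e^{sR}$, so (\ref{thick}) and Proposition \ref{tail} with $h=0$ give $v_X(x,R)\prec e^{sR}$. Thus $\omega^+(X)\leq\delta$.

Conversely, for small $\rho>0$ the balls $B(\gamma x,\rho)$ are disjoint, so $v_X(x,R+\rho)\geq v_X(x,\rho)\,v_\Gamma(x,R)$. By (F1), $\omega^-(X)\geq\delta$. $\Box$

\section{Margulis function and critical gap}

\noindent{\bf Proof of Theorem \ref{main} under (B).} Assertion (i) is (F2). By (F3) we then have $v_\Gamma(x,R)\prec e^{\delta R}$, so Proposition \ref{tail} applies with $s=\delta$ and any $\sigma\in\;]\dpar,\delta[$. For fixed $h$, formula (\ref{thick}), (F3) and bounded convergence give
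$$\lim_{R\to\infty}e^{-\delta R}\,\vol[B(x,R)\cap X_h]=\frac{\|\mu_x\|}{\delta\,\|\mu_{BM}\|}\int_{{\cal D}_h}\|\mu_y\|\,dy=:m_h .$$
Adding the tail, we obtain
$$m_h\leq\liminf_{R\to\infty}\frac{v_X(x,R)}{e^{\delta R}}\leq\limsup_{R\to\infty}\frac{v_X(x,R)}{e^{\delta R}}\leq m_h+Ce^{-(\delta-\sigma)h}.$$
In particular the nondecreasing sequence $(m_h)$ is bounded, by $m_0+C$. So the positive $\Gamma$-invariant function $y\mapsto\|\mu_y\|$ is integrable on $\bar X$. Letting $h\to\infty$, we find
$$\lim_{R\to\infty}\frac{v_X(x,R)}{e^{\delta R}}=\frac{\|\mu_x\|}{\delta\,\|\mu_{BM}\|}\int_{\bar X}\|\mu_y\|\,dy=:m(x).$$
The function $m$ is a constant multiple of $x\mapsto\|\mu_x\|$, hence it is integrable on $\bar X$ too. This is (iii). $\Box$

\medskip
It remains to show that (A) implies (B). For a unit vector $v$, let ${\cal R}_v$ be the symmetric operator on $v^\perp$ whose quadratic form, on unit vectors $w$, is $-K_X(v\wedge w)$. Its eigenvalues lie in $[a^2,b^2]$. Let $\lambda$ be the Liouville probability measure on $U\bar X$, which is invariant under the geodesic flow $\phi_t$, and put
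$$\chi=\int_{U\bar X}\tr\sqrt{{\cal R}_v}\;d\lambda(v).$$

\begin{proposition}\label{lower}
We have $\omega^-(X)\geq\chi$.
\end{proposition}

\noindent{\bf Proof.} Work in a parallel frame along the geodesic with initial vector $v$, and write ${\cal R}={\cal R}_{\phi_tv}$. Let $A(t)$ solve the Jacobi equation $A''={\cal R}A$ with $A(0)=0$ and $A'(0)=I$. Then $J(v,t)=\det A(t)$ is the volume density in polar coordinates. The operator $W=A'A^{-1}$ is the shape operator of the sphere of radius $t$; it is symmetric, with eigenvalues in $[a,\,b\coth bt]$. Since $J^2\det W=\det A\,\det A'$, we have
$$\frac{d}{dt}\ln(J^2\det W)=\tr W+\tr({\cal R}W^{-1})\geq2\,\tr\sqrt{\cal R}.$$
The inequality holds because the difference of its two sides is the trace of the nonnegative operator $(W-\sqrt{\cal R})\,W^{-1}(W-\sqrt{\cal R})$. For $t\geq1$, the determinant of $W$ lies between two positive constants, and $J(v,1)\geq1$. Integrating, we get
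$$\ln J(v,t)\geq\int_0^t\tr\sqrt{{\cal R}_{\phi_uv}}\;du-C\qquad\mbox{for }t\geq1.$$

By Birkhoff's theorem, the time averages of $\tr\sqrt{\cal R}$ converge $\lambda$-almost everywhere to a function of mean $\chi$. This function is at least $\chi$ on a set of positive measure. By Fubini's theorem, there are a point $x\in X$ and a set $E\subset U_xX$ of positive spherical measure on which $\liminf t^{-1}\ln J(v,t)\geq\chi$. For any $s<\chi$, Fatou's lemma now gives
$$e^{-sR}v_X(x,R)\geq\int_E\Big(e^{-sR}\int_0^RJ(v,t)\,dt\Big)\,dv\longrightarrow\infty .\quad\Box$$

\medskip
\noindent{\bf Proof of Theorem \ref{main} under (A).} By Lemma \ref{par}, Proposition \ref{lower} and assertion (ii),
$$\dpar\;\leq\;(n-1)a\;\leq\;\chi\;\leq\;\omega^-(X)\;=\;\delta .$$
If $K_X\equiv-a^2$, the first inequality is strict, by Lemma \ref{par} with $k=a$. Otherwise the second is strict, because the continuous function $\tr\sqrt{{\cal R}_v}\geq(n-1)a$ exceeds $(n-1)a$ somewhere. In both cases $\dpar<\delta$, which is (B). $\Box$

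\section{An example}

We now prove Theorem \ref{counter}, following the scheme of \cite[\S3]{DPPS17} with an explicit cusp profile.

\medskip
\noindent{\bf The surface.} Start from a complete hyperbolic metric of finite area on the once-punctured torus. Its unique cusp contains a cylinder $[0,\infty[\,\times\,\R/\Z$ with metric $dt^2+e^{-2t}d\theta^2$; we call $t$ the depth. Fix a smooth function $u:\R\to[1,4]$ such that
$$u(t)=1\ \mbox{ for }t\leq0,\qquad 0\leq u'\leq\tfrac12,\qquad u(t)=4-2/t\ \mbox{ for large }t,$$
and put $\tau(t)=\exp(-\int_0^tu)$. Then $\tau(t)\asymp(1+t)^2e^{-4t}$ for $t\geq0$. For a large integer $L$, replace the metric on the cylinder by
$$dt^2+T(t)^2d\theta^2,\qquad T(t)=e^{-L}\,\tau(t-L).$$
The metric is unchanged at depth at most $L$, and the new surface $\bar X$ is complete, of finite area. Its curvature in the cylinder is $-T''/T=(u'-u^2)(t-L)$, which lies in $[-16,-\frac12]$ and tends to $-16$. So $\bar X$ is asymptotically $1/4$-pinched, with $k_+=4$ and $k_-=3$.

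Let $d$ and $d_0$ be the new and the hyperbolic distances on the universal cover $X$. Let $H=[0,\infty[\,\times\,\R$ be a lift of the cylinder, $o=(0,0)\in\partial H$, and $p\in\Gamma$ the element acting on $H$ by $\theta\mapsto\theta+1$. Going to depth $t$, across and back shows that $d(o,p^\nu o)\leq2t+1$ whenever $|\nu|\leq1/T(t)$. Hence $\delta\geq2$.

\medskip
\noindent{\bf Excursions.} Consider a geodesic arc in $H$ with endpoints on $\partial H$ and maximal depth $h>0$. Its length is at least $2h$. Along it, $t$ is strictly concave and Clairaut's relation reads $T^2|\dot\theta|=T(h)$. Put $w=T(h)/T(t)$, so that $dw/dt\geq w$ because $u\geq1$. The variation of $\theta$ along the arc is
\begin{equation}\label{clairaut}
\frac{2}{T(h)}\int_0^h\frac{w^2\,dt}{\sqrt{1-w^2}}\;\leq\;\frac{2}{T(h)}\int_0^1\frac{w\,dw}{\sqrt{1-w^2}}\;=\;\frac{2}{T(h)} .
\end{equation}

\noindent{\bf Convergence.} Let $\gamma\in\Gamma$. Among the maximal subarcs of $[o,\gamma o]$ contained in translates of $H$, consider those which reach a depth greater than $L$. Say there are $N\geq0$ of them, and let $j_1,\dots,j_N\geq L$ be the integer parts of their maximal depths.

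Each endpoint of these arcs is within distance $\frac12$, along its horocycle, of a point of $\Gamma o$. Passing through these orbit points in order, and using (\ref{clairaut}), we obtain a decomposition
$$\gamma=\gamma_0\,p^{\nu_1}\gamma_1\cdots p^{\nu_N}\gamma_N,\qquad|\nu_i|\leq\frac{2}{T(j_i+1)}+1 .$$
The $N+1$ complementary arcs lie in the region where the metric is unchanged, so
$$d(o,\gamma o)\geq\sum_{i=0}^N\big(d_0(o,\gamma_io)-1\big)+\sum_{i=1}^N2j_i .$$
Given $j_i$, there are at most $7/T(j_i+1)$ possible values of $\nu_i$. Therefore
$$\sum_{\gamma\in\Gamma}e^{-2d(o,\gamma o)}\leq\sum_{N\geq0}G^{N+1}Q^N,$$
where
$$G=e^2\sum_{\gamma\in\Gamma}e^{-2d_0(o,\gamma o)},\qquad Q=7\sum_{j\geq L}\frac{e^{-4j}}{T(j+1)}=7e^{-3L}\sum_{i\geq0}\frac{e^{-4i}}{\tau(i+1)} .$$
The number $G$ is independent of $L$, and finite because a Fuchsian group has critical exponent at most $1$. The last series is also independent of $L$, and converges because its terms are $\asymp(1+i)^{-2}$. So $GQ<1$ for large $L$.

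For such $L$ we conclude that $\delta=2$ and that $\Gamma$ is convergent. The measure $\mu_{BM}$ is infinite, since otherwise (F3) would make the Poincar\'e series diverge at $\delta$.

\medskip
\noindent{\bf Volume growth.} Let ${\cal D}$ be the Dirichlet domain centered at $o$. A point $y\in{\cal D}$ which projects to depth $t$ in the cusp satisfies $d(o,y)\leq t+1$, and $\int_0^\infty e^{2t}T(t)\,dt<\infty$. By the triangle inequality,
$$\int_Xe^{-2d(o,y)}dy=\int_{\cal D}\sum_{\gamma\in\Gamma}e^{-2d(o,\gamma y)}dy\leq\sum_{\gamma\in\Gamma}e^{-2d(o,\gamma o)}\int_{\cal D}e^{2d(o,y)}dy<\infty .$$
The functions $e^{-2R}\,{\bf 1}_{B(o,R)}$ are dominated by $e^{-2d(o,\cdot)}$ and tend to $0$ pointwise. Hence $e^{-2R}v_X(o,R)\to0$. The same holds at every center $x$, because $B(x,R)\subset B(o,R+d(o,x))$. $\Box$

\end{document}
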